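# A short proof of the limit theorems for products of long-memory polynomial forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Taqqu found the scaling limits of the partial sums of a product of two long-memory polynomial forms. They treated separately the cases where the diagonals are kept in neither, both, or one of the forms. We give one short proof of all three theorems. Its main step bounds the martingale projections of the product by resampling two of the noise variables, so the product never has to be expanded. The difference between the three cases is explained by the means of the factors. The proof assumes no limit theorem for a single factor, needs slightly weaker moment conditions, and also covers factors of mean zero whose diagonals are kept.

## 1. Introduction

Given a square-integrable stationary sequence $X(n)$, one seeks an exponent $H$ and a process $Z$ such that

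$$N^{-H}\sum_{n=1}^{[Nt]}\big(X(n)-\mathbb EX(n)\big)\Rightarrow Z(t).\tag{1.1}$$

Weak dependence leads to $H=1/2$ and Brownian motion. Long memory leads to $H>1/2$, and $Z$ may then be a multiple Wiener–Itô integral [8, 16, 17].

Bai and Taqqu proved (1.1) for the polynomial forms

$$Y(n)=\sum_{i_1,\dots,i_k\ge1}a(i_1,\dots,i_k)\,\varepsilon_{n-i_1}\cdots\varepsilon_{n-i_k}\tag{1.2}$$

with i.i.d. noise and slowly decaying coefficients. The diagonals $i_p=i_q$ are left out in [1] and kept in [2]. In [3] they studied the product $X(n)=Y_1(n)Y_2(n)$ of two such forms, with exponents $H_1$ and $H_2$. Without diagonals, $H=H_1+H_2-1$ whenever this exceeds $1/2$. With diagonals, typically $H=\max(H_1,H_2)$. If only $Y_2$ has diagonals, typically $H=H_1$.

The proof in [3], the only one we know of, expands the product in Appell polynomials according to the coincidences among all its indices. It then bounds the memory of every term by a case analysis, and calls on the limit theorems of [1, 2].

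We start instead from the identity

$$Y_1Y_2=c_1c_2+c_2\bar Y_1+c_1\bar Y_2+\bar Y_1\bar Y_2,\qquad c_j=\mathbb EY_j,\quad \bar Y_j=Y_j-c_j.\tag{1.3}$$

A single estimate, Proposition 5.2, shows that the last term always has weaker memory than either factor. It can therefore matter only when $c_1=c_2=0$, which is what happens when the diagonals are removed. The same estimate gives the central limit theorem and tightness. In the noncentral case, it also lets us discard the monomials of (1.2) whose lags are all at most $\delta N$. After rescaling, the rest of each factor converges at each fixed time, and it remains to multiply the two limits and integrate.

The tools are known. Martingale projections are used as in Hannan [12], and were applied to long-memory functionals by Ho and Hsing [13]. Resampling one noise variable gives Wu's physical dependence measure [18]. The use of second differences is in the spirit of Chatterjee's second-order Poincaré inequalities [5]. Our contribution is their combination in Proposition 5.2 and the resulting proof.

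Section 2 fixes the setting. Section 3 states the theorem and reads off Theorems 3.5, 3.6 and 3.8 of [3]. General tools are collected in Section 4, and the proof is in Section 5.

## 2. Background

Write $\mathbb Z_+=\{1,2,\dots\}$, $\mathbb R_+=(0,\infty)$ and $\mathbf 1=(1,\dots,1)$. For $\mathbf x\in\mathbb R_+^k$, put $|\mathbf x|=x_1+\dots+x_k$, and take the integer part $[\mathbf x]$ coordinatewise. Functions on $\mathbb R_+^k$ are extended by zero to $\mathbb R^k$. The letter $C$ stands for various positive constants. The $\varepsilon_i$, $i\in\mathbb Z$, are i.i.d. with mean $0$ and variance $1$.

**Definition 2.1** ([1]). A *generalized Hermite kernel of Class (B)* is a measurable, a.e. continuous function $g$ on $\mathbb R_+^k$ such that, for some $\alpha\in(-\frac{k+1}2,-\frac k2)$,

$$g(\lambda\mathbf x)=\lambda^\alpha g(\mathbf x)\quad(\lambda>0),\qquad |g(\mathbf x)|\le C|\mathbf x|^\alpha .$$

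We set $H=\alpha+k/2+1$ and $\beta=1-H\in(0,1/2)$.

As in [3], the coefficient in (1.2) is $a=gL$. Here $g$ is such a kernel, $a$ and $g$ are symmetric, and $L$ is bounded. We need only that $L([N\mathbf x]+\mathbf 1)\to1$ for every $\mathbf x\in\mathbb R_+^k$. The series (1.2) is the $L^2$ limit of its sums over $\{1,\dots,M\}^k$; see Lemma 4.1.

The form (1.2) is a *Volterra process* if the diagonals are kept, and a *chaos process* if they are left out. For a chaos process we redefine $g$ to be $0$ on the diagonals, so that (1.2) is always an unrestricted sum. A coefficient has *multiplicity at most $m$* if it vanishes whenever more than $m$ of its arguments coincide. We take $m=1$ for a chaos process and $m=k$ for a Volterra process.

Let $I_q$ be the $q$-fold Wiener–Itô integral with respect to a Brownian random measure $B$ on $\mathbb R$. It satisfies $\|I_q(f)\|_2\le\sqrt{q!}\,\|f\|_2$. For symmetric square-integrable $f_1,f_2$, the product formula [15, Proposition 1.1.3] reads

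$$I_{q_1}(f_1)I_{q_2}(f_2)=\sum_{\kappa=0}^{q_1\wedge q_2}\kappa!\binom{q_1}\kappa\binom{q_2}\kappa I_{q_1+q_2-2\kappa}(f_1\otimes_\kappa f_2),\tag{2.1}$$

where $(f_1\otimes_\kappa f_2)(\mathbf x,\mathbf x')=\int_{\mathbb R^\kappa}f_1(\mathbf y,\mathbf x)f_2(\mathbf y,\mathbf x')\,d\mathbf y$.

The limits will be combinations of the *generalized Hermite processes*

$$Z[f](t)=I_q\Big(\int_0^tf(s\mathbf 1-\cdot)\,ds\Big),$$

where $f$ is a function on $\mathbb R_+^q$. For $0\le r<k/2$, define the $r$th *trace* of $g$ and its weight by

$$g_r(\mathbf x)=\int_{\mathbb R_+^r}g(\mathbf y,\mathbf y,\mathbf x)\,d\mathbf y\quad(\mathbf x\in\mathbb R_+^{k-2r}),\qquad d_{k,r}=\frac{k!}{2^r\,r!\,(k-2r)!}.$$

For $r\ge1$, the trace involves only the values of $g$ on a null set. When traces occur in a limit, the a.e. continuity of $g$ must therefore be understood to include that set:

**(D)** For $0\le r<k/2$, the function $(\mathbf y,\mathbf x)\mapsto g(\mathbf y,\mathbf y,\mathbf x)$ is a.e. continuous on $\mathbb R_+^{k-r}$.

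This holds automatically for chaos processes and for $k\le2$.

**Remark 2.2.** The convention (D) is not spelled out in [3], but the limit formulas there require some such reading. Take $k=3$, $L=1$ and $g(\mathbf x)=|\mathbf x|^\alpha$. Obtain $\tilde g$ by setting $g$ to zero at those diagonal points that are not multiples of integer vectors. Both kernels satisfy Definition 2.1, and they define the same Volterra process. Yet $g_1>0$ and $\tilde g_1=0$, so formula (3.1) below would assign two different limits to that process.

## 3. Statement of the main result

**Definition 3.1.** The sequence $X(n)$ *satisfies the CLT* if (1.1) holds in $D[0,1]$ with $H=1/2$ and with $Z$ a Brownian motion of variance $\sigma^2=\sum_{n\in\mathbb Z}\operatorname{Cov}(X(n),X(0))\ge0$. It *satisfies the NCLT with index $H$ and limit $Z$* if (1.1) holds in $D[0,1]$ and $H>1/2$.

Let $Y_1,Y_2$ be chaos or Volterra processes driven by the same noise, with data $k_j,m_j,g^{(j)},H_j,\beta_j$ as in Section 2. Put $c_j=\mathbb EY_j(0)$ and

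$$Z_j=\sum_{0\le r<k_j/2}d_{k_j,r}\,Z\big[g^{(j)}_r\big],\tag{3.1}$$

$$Z_{12}=\sum_{r_1,r_2,\kappa}d_{k_1,r_1}d_{k_2,r_2}\,\kappa!\binom{q_1}\kappa\binom{q_2}\kappa Z\big[g^{(1)}_{r_1}\otimes_\kappa g^{(2)}_{r_2}\big].\tag{3.2}$$

In (3.2), $q_j=k_j-2r_j$, and the sum is over $0\le r_j<k_j/2$ and $0\le\kappa\le q_1\wedge q_2$ with $2\kappa<q_1+q_2$. The process $Z_j$ is the centered Wiener–Stratonovich integral that appears in [2, 3]; see also [14]. Lemma 5.3 shows that the limits below are well defined.

**Theorem 3.2.** *Let $X(n)=Y_1(n)Y_2(n)$, and assume that $\mathbb E|\varepsilon_0|^{2m_1+2m_2}<\infty$.*

1. *If $c_1=c_2=0$ and $H_1+H_2<3/2$, then $X(n)$ satisfies the CLT.*

2. *If $c_1=c_2=0$, $H_1+H_2>3/2$, and both kernels satisfy (D), then $X(n)$ satisfies the NCLT with index $H_1+H_2-1$ and limit $Z_{12}$.*

3. *Suppose that $(c_1,c_2)\ne(0,0)$, and put*
$$H=\max\{H_j:c_{3-j}\ne0\},\qquad J=\{j:c_{3-j}\neq0,\ H_j=H\}.$$
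*If $g^{(j)}$ satisfies (D) for $j\in J$, then $X(n)$ satisfies the NCLT with index $H$ and limit $\sum_{j\in J}c_{3-j}Z_j$.*

We now read off the three theorems of [3]. Each of them is stated there under a moment of order strictly greater than $2m_1+2m_2$.

### 3.1. A product of chaos processes

Here $c_1=c_2=0$, all traces with $r\ge1$ vanish, and four moments are needed. Parts 1 and 2 give Theorem 3.5 of [3], with

$$Z_{12}=\sum_{\substack{0\le\kappa\le k_1\wedge k_2\\ 2\kappa<k_1+k_2}}\kappa!\binom{k_1}\kappa\binom{k_2}\kappa Z\big[g^{(1)}\otimes_\kappa g^{(2)}\big].$$

### 3.2. A product of Volterra processes

Here $2k_1+2k_2$ moments are needed. Taking expectations in (1.2) leaves the monomials in which every index occurs at least twice. Hence $c_j$ is the constant of the same name in [3], defined there by a sum over partitions, and $c_j=0$ if $k_j=1$. The seven cases of Theorem 3.6 of [3] are obtained as follows.

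| Case | Hypotheses | Part | Index | Limit |
|---|---|---|---|---|
| 1 | $k_1=k_2=1$, $H_1+H_2<3/2$ | 1 | $1/2$ | Brownian motion |
| 2 | $k_1=k_2=1$, $H_1+H_2>3/2$ | 2 | $H_1+H_2-1$ | $Z[g^{(1)}\otimes_0 g^{(2)}]$ |
| 3 | $k_1\ge2$, $k_2=1$, $c_1\ne0$ | 3 | $H_2$ | $c_1Z[g^{(2)}]$ |
| 4 | $k_1=1$, $k_2\ge2$, $c_2\ne0$ | 3 | $H_1$ | $c_2Z[g^{(1)}]$ |
| 5 | $k_1,k_2\ge2$, $H_1>H_2$, $c_2\ne0$ | 3 | $H_1$ | $c_2Z_1$ |
| 6 | $k_1,k_2\ge2$, $H_1<H_2$, $c_1\ne0$ | 3 | $H_2$ | $c_1Z_2$ |
| 7 | $k_1,k_2\ge2$, $H_1=H_2$, $(c_1,c_2)\ne(0,0)$ | 3 | $H_1$ | $c_2Z_1+c_1Z_2$ |

### 3.3. The mixed case

Let $Y_1$ be a chaos process and $Y_2$ a Volterra process with $c_2\neq0$. Then $c_1=0$, and $2+2k_2$ moments are needed. Part 3 gives the index $H_1$ and the limit $c_2Z[g^{(1)}]$, whatever the value of $H_2$. This is Theorem 3.8 of [3].

## 4. Preliminary results

Put $\xi_i=\varepsilon_{-i}$. A random variable $F=f(\xi_1,\xi_2,\dots)$ generates the stationary sequence $F(n)=f(\varepsilon_{n-1},\varepsilon_{n-2},\dots)$. We write

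$$\bar F=F-\mathbb EF,\qquad S_N(F)=\sum_{n=1}^N\bar F(n),\qquad Q(b)=\sum_{\mathbf i\in\mathbb Z_+^k}b(\mathbf i)\,\xi_{i_1}\cdots\xi_{i_k}.$$

Thus (1.2) is generated by $Y=Q(a)$.

Let $E_{<v}$ denote integration over $\xi_1,\dots,\xi_{v-1}$, with all other variables held fixed. Define

$$P_v=E_{<v}-E_{<v+1},\qquad \Theta(F)=\sum_{v\ge1}\|P_vF\|_2 .$$

For $F\in L^2$, reverse martingale convergence and the zero–one law give $\bar F=\sum_vP_vF$. For fixed $v$, the $(P_vF)(n)$ are martingale differences in $n$. Hence

$$\|S_N(F)\|_2\le\sqrt N\,\Theta(F).\tag{4.1}$$

Let $(\xi_v')$ be an independent copy of $(\xi_v)$. Write $F^{(v)}$ for $F$ with $\xi_v$ replaced by $\xi_v'$, and put $\Delta_vF=F-F^{(v)}$. If $F$ does not involve $\xi'_v$, then integrating $E_{<v}\Delta_vF$ over $\xi_v'$ gives $P_vF$. So, for $p\geq 1$,

$$\|P_vF\|_p\le\|E_{<v}\Delta_vF\|_p\le\|\Delta_vF\|_p .\tag{4.2}$$

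Besides (2.1) and Donsker's theorem, we use four classical facts.

**(F1)** *Burkholder's inequality* [11, Theorem 2.10], combined with Minkowski's. For martingale differences $D_u$ and $p\ge2$, one has $\|\sum D_u\|_p^2\le C_p\sum\|D_u\|_p^2$.

**(F2)** *Approximation* [4, Theorem 3.2]. Suppose that random vectors $T_N^\delta$ converge in law to $T^\delta$ as $N\to\infty$. If $\|T^\delta-T\|_2\to0$ and $\limsup_N\|T_N^\delta-T_N\|_2\to0$ as $\delta\to0$, then $T_N\to T$ in law.

**(F3)** *Tightness* [4, Theorem 13.5], [10, Proposition 4.4.2]. Suppose that $\|S_N(F)\|_2\le CN^H$ for all $N$, with $H>1/2$. Then convergence of the finite-dimensional distributions (f.d.d.) of $N^{-H}S_{[Nt]}(F)$ implies convergence in $D[0,1]$.

**(F4)** *Hannan's invariance principle* [12], [7, Corollary 2]. If $F\in L^2$ and $\Theta(F)<\infty$, then $F(n)$ satisfies the CLT.

The next three lemmas are also of a standard kind. The first is a Khintchine-type inequality that allows diagonals.

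**Lemma 4.1.** *Let $p\ge2$, $\mathbb E|\xi_1|^{mp}<\infty$ and $0\le w\in\ell^2(\mathbb Z_+)$. Let $b$ be a symmetric function on $\mathbb Z_+^k$, of multiplicity at most $m$, with $|b(\mathbf i)|\le w(i_1)\cdots w(i_k)$. Then $Q(b)$ converges in $L^p$, and $\|Q(b)\|_p\le C\|w\|_2^k$ with $C$ independent of $b$ and $w$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Group the monomials by their largest index $u$ and by the number $\nu$ of times it occurs:

$$Q(b)=\sum_{\nu=1}^{m\wedge k}\sum_{u\geq 1}\xi_u^\nu\,Q_{u,\nu}.$$

Here $Q_{u,\nu}$ is a form of order $k-\nu$ in $\xi_1,\dots,\xi_{u-1}$. By independence and the induction hypothesis,

$$\|\xi_u^\nu Q_{u,\nu}\|_p\le Cw(u)^\nu\|w\|_2^{k-\nu}.$$

For $\nu=1$ the summands are martingale differences, and we apply (F1). For $\nu\ge2$ we apply the triangle inequality and $\sum_uw(u)^\nu\le\|w\|_2^\nu$. The same bounds for the range $M<u\le M'$ prove convergence. ∎

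The second lemma goes back to Surgailis [16]; see also [1, Proposition 4.1].

**Lemma 4.2.** *Let $f_N$ be functions on $\mathbb Z_+^q$ that vanish on the diagonals, with $f_N([N\cdot]+\mathbf 1)\to f$ in $L^2(\mathbb R_+^q)$. Then*

$$N^{-q/2}Q(f_N)([Ns]+1)\to I_q\big(f(s\mathbf 1-\cdot)\big)$$

*in law, jointly for any finite number of choices of $q$, $(f_N)$ and $s$.*

*Proof.* The $L^2$ norms of the two sides are at most $\sqrt{q!}\,\|f_N([N\cdot]+\mathbf 1)\|_2$ and $\sqrt{q!}\,\|f\|_2$. The indicators of boxes $A_1\times\dots\times A_q$, with disjoint bounded intervals $A_l$, span a dense subspace of $L^2(\mathbb R_+^q)$. By (F2), we may assume that $f$ lies in this span and that $f_N(\mathbf i)=f(\mathbf i/N)$. For a box, the two sides are

$$\prod_{l=1}^q\Big(N^{-1/2}\sum_{i/N\in A_l}\varepsilon_{[Ns]+1-i}\Big)\qquad\text{and}\qquad\prod_{l=1}^qB(s-A_l).$$

Donsker's theorem gives the joint convergence of such products. ∎

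The third is a simple case of a theorem of Cremers and Kadelka [6].

**Lemma 4.3.** *Let $R_N$ and $R$ be measurable $\mathbb R^d$-valued processes on $[0,1]$, bounded in $L^2$ uniformly in time and in $N$. If $R_N\to R$ in f.d.d., then $\int_0^tR_N(s)\,ds\to\int_0^tR(s)\,ds$ in f.d.d.*

*Proof.* Let $\tau_1,\dots,\tau_n$ be i.i.d. uniform on $[0,1]$ and independent of the processes. The average $n^{-1}\sum_iR_N(\tau_i)1_{\{\tau_i\le t\}}$ is within $Cn^{-1/2}$ of $\int_0^tR_N(s)\,ds$ in $L^2$, and likewise for $R$. For fixed $n$, these averages converge in f.d.d. as $N\to\infty$, by conditioning on the $\tau_i$. Now apply (F2). ∎

## 5. Proofs

Put $p_j=2(m_1+m_2)/m_j$. Then $1/p_1+1/p_2=1/2$, and the moment assumption of Theorem 3.2 says exactly that $\mathbb E|\xi_1|^{m_jp_j}<\infty$. In statements about one factor we drop the index $j$.

For $M>0$, split

$$Y=Y^{\le M}+Y^{>M},$$

where $Y^{>M}$ consists of the monomials whose *largest* index exceeds $M$. We allow $M=\infty$, with $Y^{>\infty}=0$.

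### 5.1. The memory of a product of centered forms

This subsection uses only the bound $|a(\mathbf i)|\le C|\mathbf i|^\alpha$. If $\max\mathbf i\ge M$, then $|\mathbf i|\ge(M+i_l)/2$ for every $l$. Therefore

$$|a(\mathbf i)|\le\prod_{l=1}^kw_M(i_l)\quad\text{if }\max\mathbf i\ge M,\qquad\text{where }w_M(i)=C(M+i)^{\alpha/k}.\tag{5.1}$$

Since $\alpha/k=-1/2-\beta/k$, we have

$$\|w_M\|_2\le CM^{-\beta/k},\qquad\|w_M\|_\infty\le CM^{-1/2-\beta/k}.\tag{5.2}$$

**Lemma 5.1.** *Let $G=Q(b)$, where $b$ is symmetric and $|b|\le|a|$. Uniformly in $b$, in $M\ge1$, and in $v\ge1$ and $u<v$,*

$$\|G^{>M}\|_p\le CM^{-\beta},\qquad\|E_{<v}\bar G\|_p\le Cv^{-\beta},$$

$$\|\Delta_vG\|_p\le Cv^{-\beta-1/2},\qquad\|\Delta_u\Delta_vG\|_p\le Cv^{-\beta-1}.$$

*Proof.* By (5.1), (5.2) and Lemma 4.1, the first bound holds, and the part $G'$ of $G$ with $\max\mathbf i\ge v$ satisfies $\|G'\|_p\le Cv^{-\beta}$. The operator $E_{<v}$ turns $G-G'$ into its mean. Hence $E_{<v}\bar G=E_{<v}(G'-\mathbb EG')$, which gives the second bound.

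Next, collect the powers of $\xi_v$:

$$\Delta_vG=\sum_{\nu=1}^{m}\big(\xi_v^\nu-(\xi_v')^\nu\big)\,Q_\nu .$$

Here $Q_\nu$ is a form of order $k-\nu$ in the other variables, with coefficient $\binom k\nu b(v,\dots,v,\mathbf i)$. By (5.1) and (5.2) with $M=v$, and by Lemma 4.1,

$$\|Q_\nu\|_p\le C\|w_v\|_\infty^\nu\|w_v\|_2^{k-\nu}\le Cv^{-\beta-\nu/2}.$$

This proves the third bound.

Likewise, $\Delta_u\Delta_vG$ is a finite sum of terms

$$\big(\xi_u^{\nu'}-(\xi_u')^{\nu'}\big)\big(\xi_v^\nu-(\xi_v')^\nu\big)\,Q_{\nu,\nu'},\qquad 1\le\nu,\nu'\le m.$$

Now $\nu+\nu'\ge2$ arguments of $b$ are fixed, and one of them equals $v$. The same computation gives $\|Q_{\nu,\nu'}\|_p\le Cv^{-\beta-(\nu+\nu')/2}$, which proves the last bound. ∎

We treat the three random terms of (1.3) together. Let $(W,W^{>M},\beta)$ be any one of

$$\big(\bar Y_1,\ \bar Y_1^{>M},\ \beta_1\big),\qquad\big(\bar Y_2,\ \bar Y_2^{>M},\ \beta_2\big),\qquad\big(\bar Y_1\bar Y_2,\ \bar Y_1^{>M}\bar Y_2^{>M},\ \beta_1+\beta_2\big),\tag{5.3}$$

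where $\bar Y_j^{>M}$ is $Y_j^{>M}$ minus its mean. The following is the main estimate.

**Proposition 5.2.** *For $1\le M\le\infty$,*

$$\|W^{>M}\|_2\le CM^{-\beta},\qquad\Theta(W-W^{>M})\le C\sum_{v\le M}v^{-\beta-1/2}.\tag{5.4}$$

*Consequently,*

$$\|S_N(W)\|_2\le C\sqrt N\sum_{v\le N}v^{-\beta-1/2}.\tag{5.5}$$

*Proof.* The bound (5.5) follows from (5.4) with $M=N$, because (4.1) gives

$$\|S_N(W)\|_2\le\sqrt N\,\Theta(W-W^{>N})+N\|W^{>N}\|_2 .$$

The first bound in (5.4) follows from Lemma 5.1 and Hölder's inequality. For $W=\bar Y_j$, the second follows from (4.2) and Lemma 5.1, since $\Delta_vY_j^{\le M}=0$ for $v>M$.

For the product,

$$W-W^{>M}=\bar Y_1^{\le M}\bar Y_2+\bar Y_1^{>M}\bar Y_2^{\le M}.$$

By symmetry it suffices to bound $\Theta(FG)$, where $F=\bar Y_1^{\le M}$ and $G$ is any centered form to which Lemma 5.1 applies with the data of $Y_2$.

We have $\Delta_v(FG)=F\Delta_vG+G^{(v)}\Delta_vF$. Interchanging $\xi_v$ and $\xi_v'$ preserves the law, commutes with $E_{<v}$, and turns the last term into $-G\Delta_vF$. So (4.2) gives

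$$\|P_v(FG)\|_2\le\|E_{<v}(F\Delta_vG)\|_2+\|E_{<v}(G\Delta_vF)\|_2 .\tag{5.6}$$

Decompose $F$ and $\Delta_vG$ by means of $\mathrm{Id}=E_{<v}+\sum_{u<v}P_u$. The cross terms vanish under $E_{<v}$, and therefore

$$E_{<v}(F\Delta_vG)=E_{<v}F\cdot E_{<v}\Delta_vG+\sum_{u<v}E_{<v}\big(P_uF\cdot P_u\Delta_vG\big).$$

Hölder's inequality and (4.2) now yield

$$\|E_{<v}(F\Delta_vG)\|_2\le\|E_{<v}F\|_{p_1}\|\Delta_vG\|_{p_2}+\sum_{u<v}\|\Delta_uF\|_{p_1}\|\Delta_u\Delta_vG\|_{p_2}.\tag{5.7}$$

By Lemma 5.1, and because $\beta_1<1/2$, the right side is at most

$$Cv^{-\beta_1}v^{-\beta_2-1/2}+Cv^{-\beta_2-1}\sum_{u<v}u^{-\beta_1-1/2}\le Cv^{-\beta-1/2}.$$

The same bound holds with $F$ and $G$ interchanged. Hence $\|P_v(FG)\|_2\le Cv^{-\beta-1/2}$, which we use for $v\le M$.

For $v>M$, we have $\Delta_vF=0$ and $E_{<v}F=0$. In (5.6) and (5.7), only the sum over $u\le M$ remains. Since $\beta_2>0$,

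$$\sum_{v>M}\|P_v(FG)\|_2\le CM^{1/2-\beta_1}\sum_{v>M}v^{-\beta_2-1}\le CM^{1/2-\beta}\le C\sum_{v\le M}v^{-\beta-1/2}.$$

This completes the proof of (5.4). ∎

### 5.2. Identification of the noncentral limits

For $\delta>0$, put $g^\delta(\mathbf x)=g(\mathbf x)1_{\{\max\mathbf x>\delta\}}$, and let $g_r^\delta$ be the traces of $g^\delta$. Define $Z_j^\delta$ and $Z_{12}^\delta$ by (3.1) and (3.2), using these truncated kernels.

**Lemma 5.3.** *The variable $Z_j(t)$ is well defined, and $Z_j^\delta(t)\to Z_j(t)$ in $L^2$ as $\delta\to0$. The same holds for $Z_{12}(t)$ if $\beta_1+\beta_2<1/2$.*

*Proof.* Let $f$ be one of the kernels in (3.1) or (3.2), computed with $|g^{(j)}|$ in place of $g^{(j)}$. Let $\beta$ be $\beta_j$ or $\beta_1+\beta_2$ accordingly. By dominated convergence, it is enough to show that $\int_0^tf(s\mathbf 1-\cdot)\,ds$ is square integrable. We claim that

$$f(\mathbf x)\le C\prod_lx_l^{-1/2-\theta_l}\qquad\text{for some }\theta_l>0\text{ with }\sum_l\theta_l=\beta .\tag{5.8}$$

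This suffices. Indeed, $\int_0^\infty(x(x+h))^{-1/2-\theta}dx=Ch^{-2\theta}$ for $0<\theta<1/2$, so the squared $L^2$ norm is at most $C\int_0^t\int_0^t|s-s'|^{-2\beta}\,ds\,ds'<\infty$.

By scaling, a trace in $q$ variables is at most $C|\mathbf x|^{-q/2-\beta_j}$. For a contraction of order $\kappa<q_1\wedge q_2$, the Cauchy–Schwarz inequality then gives

$$f(\mathbf x,\mathbf x')\le C|\mathbf x|^{-(q_1-\kappa)/2-\beta_1}|\mathbf x'|^{-(q_2-\kappa)/2-\beta_2}.$$

In the remaining case, say $\kappa=q_1<q_2$, scaling gives

$$f(\mathbf x')\le C\int_{\mathbb R_+^\kappa}|\mathbf y|^{-\kappa/2-\beta_1}(|\mathbf y|+|\mathbf x'|)^{-q_2/2-\beta_2}\,d\mathbf y=C|\mathbf x'|^{-(q_2-\kappa)/2-\beta}.$$

The integral converges because $\beta_1<\kappa/2$ and $q_2>\kappa$. Each of these bounds implies (5.8), since $|\mathbf x|\ge x_l$ for every $l$. ∎

The part of a factor that reaches beyond lag $\delta N$ converges without any summation over time.

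**Lemma 5.4.** *Fix $\delta>0$ and assume (D). As $N\to\infty$,*

$$N^\beta\,\bar Y^{>\delta N}([Ns]+1)\to U(s):=\sum_{0\le r<k/2}d_{k,r}\,I_{k-2r}\big(g_r^\delta(s\mathbf 1-\cdot)\big)$$

*in f.d.d. The convergence is joint for the two factors if both satisfy (D).*

*Proof.* Write $N^\beta Y^{>\delta N}=Q(b_N)$. By (5.1),

$$|b_N(\mathbf i)|\le\prod_lw(i_l),\qquad w(i)=N^{-1/2}\phi(i/N),\qquad\phi(x)=C(\delta+x)^{\alpha/k}.$$

The function $\phi$ is bounded, decreasing and square integrable on $\mathbb R_+$. So $\rho_\nu:=\sum_iw(i)^\nu$ stays bounded for $\nu=2$ and tends to $0$ for $\nu\ge3$.

Sort the monomials of $Q(b_N)$ by the partition of $\{1,\dots,k\}$ into blocks of equal indices. For a block of size $\nu\le m$, write $\xi_i^\nu$ as the constant $\mathbb E\xi_i^\nu$ plus a centered variable, and multiply out. This yields finitely many sums, in each of which every block is either constant or centered. Constant blocks have size at least $2$, because $\mathbb E\xi_i=0$. The sums with no centered block add up to $\mathbb EQ(b_N)$.

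Products of centered variables over different index sets are orthogonal. Hence each of the other sums converges in $L^2$, with norm at most

$$C\prod_{\text{constant blocks}}\rho_\nu\prod_{\text{centered blocks}}\rho_{2\nu}^{1/2},$$

where $\nu$ is the size of the block. This tends to $0$ unless all constant blocks are pairs and all centered blocks are singletons. There are $d_{k,r}$ partitions into $r$ pairs and $q=k-2r$ singletons. Thus, up to an error that vanishes in $L^2$,

$$N^\beta\bar Y^{>\delta N}=\sum_{0\le r<k/2}d_{k,r}N^{-q/2}Q(f_{N,r}),\qquad f_{N,r}(\mathbf i)=N^{q/2}\sum_{\mathbf u\in\mathbb Z_+^r}b_N(\mathbf u,\mathbf u,\mathbf i)\,\chi(\mathbf u,\mathbf i).$$

Here $\chi$ equals $1$ if all its arguments are distinct, and $0$ otherwise.

Put $\mathbf z=(\mathbf y,\mathbf y,\mathbf x)$ and $\mathbf z_N=([N\mathbf z]+\mathbf 1)/N$. By homogeneity,

$$f_{N,r}([N\mathbf x]+\mathbf 1)=\int_{\mathbb R_+^r}g^\delta(\mathbf z_N)\,L(N\mathbf z_N)\,\chi([N\mathbf y],[N\mathbf x])\,d\mathbf y .$$

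By (D), the integrand tends to $g^\delta(\mathbf z)$ for a.e. $(\mathbf y,\mathbf x)$. It is dominated by $\prod_l\phi(y_l)^2\prod_l\phi(x_l)$. Dominated convergence, first in $\mathbf y$ and then in $\mathbf x$, gives $f_{N,r}([N\cdot]+\mathbf 1)\to g_r^\delta$ in $L^2$. Now apply Lemma 4.2. ∎

**Proposition 5.5.** *Let $W$ be as in (5.3), with $\beta<1/2$, and assume (D) for the kernels involved. Then $N^{\beta-1}S_{[Nt]}(W)$ converges in f.d.d. to $Z_1$, $Z_2$ or $Z_{12}$, respectively. If both kernels satisfy (D), the first two convergences hold jointly.*

*Proof.* Fix $\delta>0$ and take $N\ge1/\delta$. By (4.1) and (5.4), for $t\le1$,

$$N^{\beta-1}\big\|S_{[Nt]}(W-W^{>\delta N})\big\|_2\le C\delta^{1/2-\beta},\tag{5.9}$$

with $C$ independent of $N$ and $\delta$. Put

$$R_N(s)=N^\beta\big(W^{>\delta N}([Ns]+1)-\mathbb EW^{>\delta N}\big).$$

By (5.4), $\|N^\beta W^{>\delta N}\|_2\le C\delta^{-\beta}$. Lemma 5.4 therefore shows that $R_N\to R$ in f.d.d., where $R$ is $U_1$, $U_2$ or $U_1U_2-\mathbb E[U_1U_2]$. In the last case, the means converge by uniform integrability. The process $R$ is stationary and $L^2$-continuous, so we may take it measurable. Lemma 4.3 gives

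$$N^{\beta-1}S_{[Nt]}(W^{>\delta N})=\int_0^{[Nt]/N}R_N(s)\,ds\to\int_0^tR(s)\,ds$$

in f.d.d., since changing the upper limit to $t$ costs $O(1/N)$ in $L^2$.

Expand $U_1(s)U_2(s)$ by (2.1); the centering removes the terms of order zero. Each $I_q$ is bounded and linear, so it commutes with the integral in $s$. Hence $\int_0^tR(s)\,ds$ equals $Z_1^\delta(t)$, $Z_2^\delta(t)$ or $Z_{12}^\delta(t)$, respectively.

Now let $\delta\to0$, using (5.9), Lemma 5.3 and (F2). The same argument applies to the pair $(\bar Y_1,\bar Y_2)$. ∎

### 5.3. Proof of Theorem 3.2

Let $W=\bar Y_1\bar Y_2$ and $\beta=\beta_1+\beta_2=2-H_1-H_2$.

*Part 1.* Here $X=W$ and $\beta>1/2$. By (5.4) with $M=\infty$, we have $\Theta(X)<\infty$, and (F4) applies.

*Part 2.* Here $X=W$ and $\beta<1/2$. Proposition 5.5 gives f.d.d. convergence. By (5.5), $\|S_N(X)\|_2\le CN^{1-\beta}$, and (F3) applies.

*Part 3.* Both $1/2$ and $H_1+H_2-1$ are smaller than $\min(H_1,H_2)$. So (5.5) gives

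$$\|S_N(\bar Y_j)\|_2\le CN^{H_j},\qquad\|S_N(W)\|_2\le CN^{\max(1/2,\,H_1+H_2-1)}\log(N+1)=o(N^H).$$

By (1.3), it follows that $\|S_N(X)\|_2\le CN^H$ and

$$\Big\|S_N(X)-\sum_{j\in J}c_{3-j}S_N(Y_j)\Big\|_2=o(N^H).\tag{5.10}$$

Proposition 5.5 and (F3) complete the proof. ∎

**Remark 5.6.** The proof of (5.10) does not use (D). So even for a kernel like $\tilde g$ in Remark 2.2, the product has the same limit as $\sum_{j\in J}c_{3-j}Y_j$ whenever the latter has one. Condition (D) serves only to express that limit through the traces of the kernels.
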